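\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\halts}{{\downarrow}}
\newcommand{\paths}[1]{\llbracket #1\rrbracket}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{Generic degrees and the atoms of the Levin--V'yugin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Levin--V'yugin algebra consists of the Borel properties of Turing degrees, two properties being identified when no probabilistic algorithm produces, with positive probability, a real on which they differ. The computable degree and the Martin-L\"of random degrees are two of its atoms. H\"olzl and Porter left open whether the 1-generic degrees are a third one, and whether the computable, 1-generic and diagonally non-computable (DNC) degrees together exhaust the algebra. We answer both questions in the negative. Every 2-random real computes a real which computes no DNC function and is computable from no 1-generic. Moreover, the algebra below the 1-generic degrees is isomorphic to the whole algebra: it has infinitely many atoms and a non-zero atomless part. The same is true of the non-zero non-generic degrees below a 1-generic, of the non-DNC degrees below no 1-generic, and of the DNC degrees above no Martin-L\"of random. The proofs use a fireworks argument whose output is made of independent segments, and an explicit degree invariant whose value can be prescribed.
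\end{abstract}

\section{Background}

\subsection{The Levin--V'yugin algebra, generic degrees and DNC degrees}

Which kinds of Turing degrees can be produced by a machine that tosses coins? A Borel class $\cA\subseteq\cs$ is \emph{negligible} if $\Phi^{-1}(\cA)$ has Lebesgue measure zero for every Turing functional~$\Phi$. The Borel classes closed under Turing equivalence, taken modulo the negligible ones, form a Boolean algebra, introduced by Levin and V'yugin~\cite{LV}. An atom of this algebra is a kind of output which no further property of degrees can subdivide.

Two atoms were identified by Levin: the element $\mathbf c$ given by the computable reals, and the element $\mathbf r$ given by the reals of Martin-L\"of random degree. V'yugin~\cite{V76,V82} showed that $\mathbf c\vee\mathbf r\neq\mathbf 1$. He also proved that the algebra has infinitely many atoms and a non-zero atomless part (see~\cite{V21} for the corrected construction of the atoms, and for the same decomposition of the hyperimmune degrees).

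Computability theory supplies two more elements. Let $\mathbf g$ be given by the reals of 1-generic degree, and $\mathbf d$ by those which compute a \emph{DNC function}, that is, a total $f$ with $f(n)\ne\varphi_n(n)$ for all~$n$. Kurtz~\cite{Kurtz} and Kautz~\cite{Kautz} proved that $\mathbf g\ne\mathbf 0$. We have $\mathbf r\le\mathbf d$ by Ku\v cera~\cite{Kucera}, and $\mathbf r\neq\mathbf d$ by Bienvenu and Patey~\cite{BP}. No 1-generic computes a DNC function~\cite{DK}, so $\mathbf g\wedge\mathbf d=\mathbf 0$. In their study of these elements, H\"olzl and Porter~\cite{HP} left the following questions open.
\begin{itemize}
\item Is $\mathbf c\vee\mathbf d\vee\mathbf g=\mathbf 1$? In other words, is a non-computable output of a probabilistic algorithm almost surely of DNC or of 1-generic degree?
\item Is $\mathbf g$ an atom?
\end{itemize}
There is some evidence that outputs with little randomness tend to be generic. Barmpalias, Day and Lewis-Pye~\cite{BDL} proved that every non-computable real below a 2-random computes a 1-generic. In another setting, Haught~\cite{Haught} proved that all non-zero degrees below a $\Delta^0_2$ 1-generic are themselves 1-generic.

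We show that both answers are negative. Consider the following disjoint classes:
\begin{itemize}
\item[$\cG$:] the reals of 1-generic degree;
\item[$\cB$:] the non-computable reals which are computable from a 1-generic, but are not of 1-generic degree;
\item[$\cN$:] the reals which compute no DNC function and are computable from no 1-generic;
\item[$\cD$:] the reals which compute a DNC function but no Martin-L\"of random real.
\end{itemize}
Together they cover all non-computable reals which compute no Martin-L\"of random. All four are Borel (for $\cB$ and $\cN$ this follows from Lemma~\ref{lem:CD} below). Write $\mathbb M$ for the Lebesgue measure algebra of the unit interval.

\begin{theorem}[Main theorem]\label{thm:main}
Each of $\cG,\cB,\cN,\cD$ is non-negligible. Below each of them, the Levin--V'yugin algebra has infinitely many atoms and a non-zero atomless part. Each of these four algebras is therefore isomorphic to $\mathcal P(\omega)\times\mathbb M$, and to the whole Levin--V'yugin algebra.
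\end{theorem}

The case of $\cG$ answers the second question, and the case of $\cD$ shows that $\mathbf d\wedge\neg\mathbf r$ is not an atom either. Each of $\cB$ and $\cN$ answers the first question. The class $\cB$ shows that $\mathbf c\vee\mathbf g$ grows when we close the 1-generic degrees downwards, and $\cN$ shows that even this closure does not fill the complement of~$\mathbf d$.

The atoms and the atomless part come from a single algorithm with a parameter $S\subseteq\omega$. The degree of its output remembers $S$, and nothing else.

\begin{theorem}[Main theorem, with a parameter]\label{thm:param}
Let $\cA$ be one of $\cG,\cB,\cN,\cD$, and let $\varepsilon>0$. There are a Turing functional $\Phi$, a number $p>\max(0,1-\varepsilon)$ and a Borel map $\Sp\colon\cs\to\mathcal P(\omega)$ with the following properties.
\begin{enumerate}
\item If $Y\le_T Y'$, then $\Sp(Y)\subseteq\Sp(Y')$.
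\item For every $S$, the output $\Phi(S\oplus Z)$ on a uniformly random $Z$ is total with probability~$p$. Its law $\nu_S$, conditioned on totality, gives measure $0$ or $1$ to every Turing-invariant Borel class.
\item For every singleton $S$, and for Lebesgue-almost every $S$, we have $Y\in\cA$ and $\Sp(Y)=S$ for $\nu_S$-almost every $Y$.
\end{enumerate}
\end{theorem}

For the first question we also obtain an answer in terms of individual oracles.

\begin{theorem}\label{thm:2random}
Every 2-random real computes a real which computes no DNC function and is computable from no 1-generic.
\end{theorem}

\subsection{Notation and terminology}

We follow~\cite{DH} for standard notions. A \emph{real} is an element of $\cs$, $\lambda$ is Lebesgue measure, and $C$ is plain Kolmogorov complexity. We write $\preceq$ for the prefix relation. A real $G$ is \emph{1-generic} if, for every c.e.\ set $W$ of strings, some prefix of $G$ is in $W$ or has no extension in~$W$.

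We cut reals into blocks of rapidly growing size. Let $\ell_0=0$ and
\[
m_t=4(\ell_t+t+1),\qquad L_t=2(t+2)m_t,\qquad \ell_{t+1}=\ell_t+L_t,\qquad \Sigma_t=\{0,1\}^{L_t}.
\]
A real $Y$ is identified with its sequence of blocks $Y_t\in\Sigma_t$. A \emph{word of length $t$} is an element of $\Sigma_0\times\dots\times\Sigma_{t-1}$, so it consists of $\ell_t$ bits. The word $Y\uh t$ is made of the first $t$ blocks of $Y$. A \emph{child} of a word is an extension by one block. A \emph{tree} $T$ is a set of words closed under prefixes, and $\paths T$ is its set of infinite paths.

Let $(\Psi_e)$ list the oracle machines, with integers as inputs and binary strings as outputs. For a word $\eta$ of length $t$, $\Psi_e^\eta(x)\halts$ means that the computation halts within $t$ steps and only queries bits of $\eta$. This relation is decidable and is preserved when $\eta$ is extended.

\subsection{Atoms and 0-1 laws}

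We first explain why Theorem~\ref{thm:param} suffices. The use of a 0-1 law to obtain atoms goes back to Levin and V'yugin; see~\cite{V21}.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:param}]
Let $(\Phi_e)$ list the Turing functionals and put $\mu(\cX)=\sum_e2^{-e-1}\lambda(\Phi_e^{-1}(\cX))$. This is a finite Borel measure whose null sets are the negligible ones. The measures $\nu_{\{n\}}$ and $\nu_\infty=\int\nu_S\,d\lambda(S)$ are concentrated on $\cA$. They vanish on negligible sets, since after multiplication by $p$ each is the output distribution of a probabilistic algorithm.

Let $\nu$ be one of these measures. The invariant Borel subsets of $\cA$ of $\nu$-measure~$1$ are closed under countable intersections, so one of them, say $\cX_\nu$, has least $\mu$-measure. By minimality, an invariant Borel subset of $\cX_\nu$ is negligible if and only if it is $\nu$-null.

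For $\nu=\nu_{\{n\}}$, the 0-1 law now says that $\cX_\nu$ is an atom. On this atom $\Sp$ is equal to $\{n\}$, up to a negligible set, so different $n$ give different atoms. For $\nu=\nu_\infty$, the invariant map $\Sp$ has law $\lambda$. Its first $n$ bits partition $\cX_\nu$ into invariant classes of $\nu$-measure $2^{-n}$. Hence $\cX_\nu$ is non-zero and contains no atom.

The algebra below $\cA$ is thus a separable finite measure algebra with countably infinitely many atoms and a non-zero atomless part. So is the whole algebra. Every non-trivial separable atomless finite measure algebra is isomorphic to $\mathbb M$ as a Boolean algebra~\cite[\S41]{Halmos}, which gives the last assertion.
\end{proof}

\subsection{Reals below a 1-generic}

We need two facts relating 1-generics to c.e.\ trees. The first is the characterization by `tight covers' due to Chong and Downey~\cite{CD89,CD90}. We include a proof of the form that we use. In this subsection, functionals are viewed as computable monotone maps on finite strings or words.

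\begin{lemma}[Chong and Downey]\label{lem:CD}
A real $Y$ is computable from a 1-generic if and only if, for every c.e.\ set $W$ of words containing no prefix of $Y$, there is a c.e.\ tree $T$ with $Y\in\paths T$ and $T\cap W=\emptyset$.
\end{lemma}

\begin{proof}
Suppose $Y=\Gamma^G$ with $G$ 1-generic. By genericity there is $\rho_0\prec G$ such that no $\Gamma^\rho$ with $\rho\succeq\rho_0$ extends a member of $W$. The prefixes of these $\Gamma^\rho$ form the required tree.

For the converse we build a 1-generic $G\in\omega^\omega$ computing $Y$. The real $0^{G(0)}10^{G(1)}1\cdots$ is then 1-generic too. Let $V_j$ be the set of $\rho\in\omega^{<\omega}$ with $|\rho|>j$ which have a prefix enumerated in the $j$-th c.e.\ set within $|\rho|$ steps. Say that $\rho$ \emph{decides} $V_j$ if it is in $V_j$ or has no extension in $V_j$. It is enough that each $V_j$ be decided by a prefix of $G$.

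Read $\rho$ as a list of instructions for a machine which holds a word $\eta(\rho)$ and a stack of indices of c.e.\ trees, both initially empty. The last instruction of $\rho$ is either `push $T$' or `append $w$'. The latter appends the block $w$ if the result is a word which appears in every tree of the stack within $|\rho|$ steps, and does nothing otherwise. After this instruction, for every $j$ such that $\rho$ is a minimal element of $V_j$, the stack is cut down to height at most~$j$. The map $\rho\mapsto\eta(\rho)$ is computable and monotone.

Starting from the empty string, we define $\rho_0\prec\rho_1\prec\cdots$ so that $\rho_e$ decides $V_j$ for all $j<e$, the word $\eta(\rho_e)$ is a prefix of $Y$ of length at least $e$, and the stack at $\rho_e$ consists of exactly $e$ trees, each having $Y$ as a path. No extension of $\rho_e$ can remove these $e$ trees. Let $P$ be the set of minimal elements of $\{\rho\in V_e:\rho\succeq\rho_e\}$, and let $W=\{\eta(\rho):\rho\in P\}$. At each $\rho\in P$ the stack is the same as at $\rho_e$.

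If $\eta(\rho)\prec Y$ for some $\rho\in P$, extend to $\rho$ and push the full tree. Otherwise, take the tree $T$ given by the hypothesis for $W$, and extend $\rho_e$ by `push $T$'. This string has no extension in $V_e$. Indeed, along a minimal such extension $\rho$, the tree $T$ would stay on the stack until the last instruction had been executed, giving $\eta(\rho)\in T\cap W$. In both cases $V_e$ is decided and the stack has height $e+1$. To obtain $\rho_{e+1}$, repeat the instruction appending the next block of $Y$ until it takes effect. Then $G=\bigcup_e\rho_e$ is as required.
\end{proof}

When $Y$ has 1-generic degree, one tree works for all $W$, in the following sense.

\begin{lemma}\label{lem:onetree}
If $Y$ has 1-generic degree, then $Y$ is a path of a c.e.\ tree $T$ such that, for every c.e.\ $W\subseteq T$, some prefix of $Y$ is in $W$ or has no extension in $W$.
\end{lemma}

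\begin{proof}
Let $G$ be 1-generic, with $\Gamma^G=Y$ and $\Theta^Y=G$. By genericity there is $\rho_0\prec G$ such that every $\rho\succeq\rho_0$ is comparable with $\Theta^{\Gamma^\rho}$. Let $T$ consist of the prefixes of the words $\Gamma^\rho$ for $\rho\succeq\rho_0$.

Suppose that the c.e.\ set $W\subseteq T$ contains no prefix of $Y$. There is $\rho_1\prec G$ such that no $\Gamma^\rho$ with $\rho\succeq\rho_1$ extends a member of $W$. Take $\eta\prec Y$ with $\Theta^\eta\succeq\rho_1$. If $\eta\preceq\zeta\in W$, then $\zeta\preceq\Gamma^\rho$ for some $\rho\succeq\rho_0$, which we may take longer than $\rho_1$. As $\rho$ is comparable with $\Theta^{\Gamma^\rho}\succeq\rho_1$, it extends $\rho_1$. This is a contradiction.
\end{proof}

\section{Main result}

In this section we prove Theorem~\ref{thm:param} for $\cG$, $\cB$ and $\cN$, and then Theorem~\ref{thm:2random}. The class $\cD$ is treated in Section~\ref{sec:further}.

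\subsection{Proof overview}

The basic device is to accept a small probability of waiting forever. It is used in the work of Martin, Kurtz and Kautz (see~\cite{DH,BDL}), and is now known as a fireworks argument, after the exposition of Rumyantsev and Shen~\cite{RS}. As in V'yugin's network flows~\cite{V82,V21}, our waits are organized by a deterministic schedule which sees the whole distribution of the output.

Suppose that we want a computation to converge on the output $Y$, if this is possible. At position $x$ the algorithm tosses a coin with a small probability $\delta$ of heads. On tails it writes a random block and goes on. On heads it waits. Meanwhile the schedule looks for a set of words of length $x$, of total probability more than $\delta$, which have not yet been dealt with and which have extensions making the computation converge. If it finds one, the waiting runs are released and sent along these extensions, and a new wait begins further on. Each release deals with probability at least $\delta^2$, so some wait never ends. This costs probability $\delta$, and it shows that the words still needing attention have probability at most $\delta$.

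We add three things to this scheme.

\emph{Independence.} The extension that a run follows normally depends on everything it has written, which is an obstacle to a 0-1 law. We make each requirement ignore what was written before it was last restarted. It works instead for all possible pasts, one at a time. There are finitely many pasts, so it still acts finitely often. The final restarts then cut $Y$ into independent segments, although the algorithm never knows where the cuts are.

\emph{An invariant.} Each requirement has a label $k$, and a run obeys it only if $k\notin S$. Let $D_k$ be the set of positions where requirements with label $k$ begin a wait after their final restart. If $k\in S$, then $Y$ has fresh random blocks at all these positions. If $k\notin S$, the requirements force every $Y$-computable function to take a simple value at infinitely many of them. So $S$ can be read off the degree of~$Y$.

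\emph{Forbidden blocks.} For each c.e.\ tree, some \emph{guards} forbid a few blocks which occur in that tree. If the requirements ignore the guards, then $Y$ is 1-generic. If they respect all of them, then $Y$ fails the condition of Lemma~\ref{lem:CD}. If the $i$-th requirement respects only the guards $0,\dots,i$, then $Y$ satisfies that condition but fails the one of Lemma~\ref{lem:onetree}.

\subsection{The construction}

Fix the class $\cA$, which we call the \emph{mode}. Put $\delta_i=2^{-i-\kappa}$, where the integer $\kappa$ is such that $\sum_i\delta_i<\min(1,\varepsilon)$. Let $i\mapsto(e_i,k_i)$ be a computable list in which every pair of integers occurs infinitely often. Let $(T_j,q_j)$ be an effective list of all pairs made of a c.e.\ tree and a rational in $(0,1)$. We write $T_j[s]$ for the part of $T_j$ enumerated by stage~$s$.

We describe the objects handled by the schedule, and then its stages.

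\medskip\noindent\textbf{Pauses.} Each stage $x$ opens a \emph{pause}, also called $x$, and gives it a \emph{level} $i(x)$. We will have $i(0)=0$ and $i(x+1)\le i(x)+1$. The pause $x$ is \emph{closed} at the first stage $s>x$ with $i(s)\le i(x)$, if there is one. If $i(s)=i(x)$ at this stage, we say that $x$ is \emph{completed} at $s$. Thus, at the start of stage $s>0$, there is exactly one open pause of each level $0,\dots,i(s-1)$, and no other.

The \emph{base} $a(x)$ is the least $a$ such that $i(t)\ge i(x)$ for all $t\in[a,x]$. The \emph{predecessors} of $x$ are the pauses of level $i(x)$ in $[a(x),x)$. They are all completed by stage $x$. Two words of length $x$ are \emph{siblings} if they have the same blocks at all positions in $[a(x),x)$. Every word is its own sibling.

\medskip\noindent\textbf{Guards.} From stage $j$ on, guard $j$ has a position, which is an open pause at the end of each stage. It enumerates sets $F_j(t)\subseteq\Sigma_t$, which are initially empty. Put $F(t)=\bigcup_jF_j(t)$.

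\medskip\noindent\textbf{Moves.} Let $x$ be a pause of level $i$ which is open at the start of stage $s$, and let $\eta$ have length~$x$. A \emph{move} for $\eta$ at stage $s$ is a non-empty set of words $\zeta\succeq\eta$ of length $s$, on all of which $\Psi_{e_i}^\zeta(x)$ converges to the same value, and which satisfies the rule of the mode:
\begin{itemize}
\item in mode $\cG$, it is a singleton;
\item in mode $\cB$, it is a singleton $\{\zeta\}$ with $\zeta_t\notin F_j(t)$ for all $t\in[x,s)$ and all $j\le i$;
\item in mode $\cN$, it is a singleton $\{\zeta\}$ with $\zeta_t\notin F(t)$ for all $t\in[x,s)$.
\end{itemize}
These rules refer to the current contents of the sets $F_j(t)$. Larger moves will be used in Section~\ref{sec:further}.

When $x$ is completed, the schedule assigns a move $M_x(\eta)$ to certain words $\eta$ of length~$x$. A word or a real is \emph{served by $x$} if it extends an element of one of these moves. A word of length $x$ is \emph{eligible} at stage $s$ if it has a move at stage $s$ and is not served by any predecessor of $x$.

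\medskip\noindent\textbf{Runs.} We use independent random variables $S$, $U_t$ and $H_t$, for $t\in\omega$. The block $U_t$ is uniform in $\Sigma_t$. The coin $H_t$ shows heads with probability $\delta_{i(t)}$. The set $S$ is drawn from $\lambda$ with probability $1/2$, and is $\{n\}$ with probability $2^{-n-2}$.

The \emph{run} starts at position $0$ with the empty word. Suppose that it is at position $x$ with the word $\eta$. It \emph{jumps} if
\begin{center}
$H_x$ shows heads, \quad $k_{i(x)}\notin S$, \quad $x$ is completed at some stage $s$,\\
and $M_x(\eta')$ is defined for some sibling $\eta'$ of $\eta$.
\end{center}
In this case it takes the least such $\eta'$ and selects $\zeta\in M_x(\eta')$. (If there is a choice, the selection is a computable function of the move and of $U_x,\dots,U_{s-1}$.) It appends $\zeta_x,\dots,\zeta_{s-1}$ to $\eta$ and goes to position $s$. If the run does not jump, it appends $U_x$ and goes to position $x+1$.

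Let $Y$ be the real written by the run, and let $\nu$ be its law. Let $Y^s$ be the word of length $s$ obtained in the same way when only the pauses completed before stage $s$ are used. The joint law of $Y^s$ and of any finite part of $S$ is rational, and can be computed at the start of stage $s$.

\medskip\noindent\textbf{Stage $0$.} Put $i(0)=0$ and place guard $0$ at position $0$.

\medskip\noindent\textbf{Stage $s>0$.}
\begin{itemize}
\item[(a)] Consider each guard $j<s$, and let $t$ be its position. The guard \emph{fires} if
\[
\Pr\bigl(Y^s\uh t\text{ has a child in }T_j[s]\bigr)>q_j.
\]
It then chooses, for every word of length $t$ with a child in $T_j[s]$, the least such child, and puts the last block of that child in $F_j(t)$. Its position becomes $s$.
\item[(b)] An open pause $x$ of level $i$ is \emph{ready} if
\[
\Pr\bigl(k_i\notin S\text{ and }Y^s\uh x\text{ has an eligible sibling}\bigr)>\delta_i.
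\]
If no pause is ready, put $i(s)=i(s-1)+1$. Otherwise take the ready pause $x$ of least level and put $i(s)=i(x)$, so that $x$ is completed. For every eligible word $\eta$ of length $x$, let $M_x(\eta)$ be its first move at this stage.
\item[(c)] Place at position $s$ the guard $s$, and every guard whose position has just been closed.
\end{itemize}
All the tests are decidable, so the schedule is computable. From now on $F_j(t)$ and $F(t)$ denote the final sets.

\subsection{Proof of correctness}

The first four claims do not depend on the rule of the mode. Call a stage $t$ \emph{true} if $i(s)\ge i(t)$ for all $s>t$. If $x$ is completed at $s$ and $x<t<s$, then $i(t)>i(x)=i(s)$, so $t$ is not true. Consequently,
\begin{equation}\label{eq:true}
\text{if $t$ is true, then the run visits position $t$, and $Y^s\uh t=Y\uh t$ for all $s>t$.}
\end{equation}

\begin{claim}\label{cl:finite}
There are only finitely many pauses of each level.
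\end{claim}

\begin{proof}
Let $i$ be the least counterexample, and let $a$ be the least stage from which all levels are at least $i$. Let $x_1<x_2<\cdots$ be the pauses of level $i$ from $a$ on. They are true, they have base $a$, and $x_n$ is completed at $x_{n+1}$.

The siblings of $Y\uh x_n$ are obtained by replacing its first $a$ blocks with an arbitrary word $\sigma$ of length $a$. Let $J_n$ be the set of those $\sigma$ for which the resulting sibling is served by one of $x_1,\dots,x_{n-1}$. Then $J_n\subseteq J_{n+1}$ and $|J_n|\le2^{\ell_a}$. Suppose that the run jumps at $x_n$, using the sibling given by $\sigma$. This sibling was eligible, so $\sigma\notin J_n$. The run copies the blocks of its move, so $\sigma\in J_{n+1}$.

The pause $x_n$ was ready at stage $x_{n+1}$, and $H_{x_n}$ is independent of $(S,Y\uh x_n)$. By~\eqref{eq:true}, the run therefore jumps at $x_n$ with probability more than $\delta_i^2$. The expectation of $|J_n|$ tends to infinity, a contradiction.
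\end{proof}

Let $b_i$ be the last stage of level at most $i$, and put $a_0=0$ and $a_{i+1}=b_i+1$. Since levels increase by at most one at a time, $a_i\le b_i$, and both are true stages of level $i$. The true stages of level $i$ are $b_i$ and its predecessors. The pauses which are never closed are exactly the~$b_i$.

For a fixed value of $S$, let $\nu_S$ be the law of $Y$.

\begin{claim}\label{cl:law}
There is a functional $\Phi$ satisfying item 2 of Theorem~\ref{thm:param} for these measures $\nu_S$, with $p=\prod_i(1-\delta_i)$.
\end{claim}

\begin{proof}
The functional reads the $U_t$ and $H_t$ from disjoint finite parts of $Z$, and imitates the run. When it is at position $x$ and $H_x$ shows heads, it simulates the schedule until $x$ is closed. It then knows what the run does at $x$. The run visits every $b_i$, so the output is total exactly when all the coins $H_{b_i}$ show tails, and in that case it is $Y$. This event has probability $p$. It is independent of $Y$: no $b_i$ is completed, so $Y$ does not depend on these coins.

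Now fix $S$. The run visits $a_i$ and $a_{i+1}$, and every pause in $[a_i,b_i]$ has base at least $a_i$. What the run appends at such a pause is therefore unaffected by its first $a_i$ blocks. It follows that the segment $(Y_t)_{a_i\le t\le b_i}$ is a function of $(U_t,H_t)_{a_i\le t\le b_i}$. These segments are thus independent. Membership in a Turing-invariant class does not change when finitely many of them are altered, so Kolmogorov's 0-1 law applies.
\end{proof}

Below, `almost surely' refers to the joint law of $S$, the $U_t$ and the $H_t$. In particular, $S$ is almost surely different from $\emptyset$ and from $\omega$.

\begin{claim}\label{cl:serve}
Almost surely, the following holds for all but finitely many $i$. If $k_i\notin S$ and $Y\uh b_i$ has a move at every sufficiently late stage, then $Y$ is served by a true pause of level~$i$.
\end{claim}

\begin{proof}
Let $E_i$ be the event that $k_i\notin S$ and $Y\uh b_i$ is eligible at every sufficiently late stage. The pause $b_i$ is never ready, so~\eqref{eq:true} and Fatou's lemma give $\Pr(E_i)\le\delta_i$. By the Borel--Cantelli lemma, almost surely only finitely many $E_i$ occur. If the hypothesis of the claim holds and $E_i$ does not occur, then $Y\uh b_i$ is served by a predecessor of~$b_i$.
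\end{proof}

We can now define the invariant.

\begin{definition}[Spectrum]
Let $D_k$ be the set of true stages $x$ with $k_{i(x)}=k$. For a real $X$, let $\Sp(X)$ be the set of $k$ for which there is a total $f\le_TX$ such that $f(t)\in\{0,1\}^{m_t}$ for all $t$, and $C(f(t))\ge m_t/2$ for all but finitely many $t\in D_k$.
\end{definition}

This map is Borel and satisfies item 1 of Theorem~\ref{thm:param}. Each $D_k$ is infinite, so computable reals have empty spectrum. A Martin-L\"of random real has spectrum $\omega$, as witnessed by its prefixes of $m_t$ bits.

\begin{claim}\label{cl:simple}
\begin{itemize}
\item[(i)] For all sufficiently large $x$, if $Y$ is served by $x$ and $e=e_{i(x)}$, then $C(\Psi_e^Y(x))<m_x/2$.
\item[(ii)] Almost surely, $S\subseteq\Sp(Y)$.
\end{itemize}
\end{claim}

\begin{proof}
(i) From the $\ell_x$ bits of $Y\uh x$ we can recover $x$, simulate the schedule until $x$ is completed, and read the common value of the computations in $M_x(Y\uh x)$. Hence $C(\Psi_e^Y(x))\le\ell_x+O(1)$, with a constant depending only on the construction. Recall that $m_x/2=2(\ell_x+x+1)$.

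(ii) Let $f(t)$ be the first $m_t$ bits of $Y_t$. If $k\in S$ and $t\in D_k$, the run visits $t$ and does not jump, so $Y_t=U_t$. The first $m_t$ bits of $U_t$ have complexity less than $m_t/2$ with probability at most $2^{-m_t/2}$. These probabilities have a finite sum.
\end{proof}

We turn to the guards.

\begin{claim}\label{cl:guards}
For each $j$, the function $t\mapsto F_j(t)$ is computable. If $\nu(\paths{T_j})>q_j$, then guard $j$ fires infinitely often.
\end{claim}

\begin{proof}
A guard only moves forward. If it moves infinitely often, then $F_j(t)$ is final as soon as its position exceeds $t$. Otherwise only finitely many $F_j(t)$ are non-empty. This proves the first assertion, though not uniformly in $j$.

Suppose that guard $j$ fires finitely often. From some point on, each of its moves takes it from a pause $t$ to a later pause of level at most $i(t)$. By Claim~\ref{cl:finite} it comes to rest at some $t$. This pause is never closed, hence true. For large $s$, the set $T_j[s]$ contains all words of $T_j$ of length $t+1$. By~\eqref{eq:true}, the probability tested in step (a) is then at least $\nu(\paths{T_j})$. As the guard does not fire, $\nu(\paths{T_j})\le q_j$.
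\end{proof}

Only the guards $j\le t$ can occupy position $t$, and each fires there at most once. Therefore
\begin{equation}\label{eq:small}
|F(t)|\le(t+1)2^{\ell_t}\le2^{-t-1}|\Sigma_t|.
\end{equation}
So almost surely there is an $N$ such that $U_t\notin F(t)$ for all $t\ge N$. We keep this notation.

\begin{claim}\label{cl:avoid}
In mode $\cN$, we have $Y_t\notin F(t)$ for all $t\ge N$. In mode $\cB$, we have $Y_t\notin F_j(t)$ for all $j$ and all $t\ge\max(N,a_j)$.
\end{claim}

\begin{proof}
We need only consider a block $Y_t$ copied from a move, for a pause $x$ completed at $s$ with $x\le t<s$. The pause $t$ is closed by the end of stage $s$, so no guard occupies it afterwards. Since step (a) precedes step (b), the sets $F_j(t)$ were final when the move was chosen. This settles mode $\cN$. In mode $\cB$, if $t\ge a_j$, then $x\ge a_j$ because $a_j$ is true. Hence $i(x)\ge j$, and the move avoids $F_j(t)$.
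\end{proof}

\begin{claim}\label{cl:spec}
In modes $\cG$, $\cB$ and $\cN$, the following holds almost surely. For every total string-valued $f\le_TY$ and every $k\notin S$, there are infinitely many $x\in D_k$ with $C(f(x))<m_x/2$. Moreover, $\Sp(Y)=S$, the real $Y$ is not computable, and $Y$ computes no DNC function.
\end{claim}

\begin{proof}
Let $f=\Psi_e^Y$, and consider a large $i$ with $(e_i,k_i)=(e,k)$. For every large $s$, the set $\{Y\uh s\}$ is a move for $Y\uh b_i$: the computation on input $b_i$ converges, and the rule of the mode holds by Claim~\ref{cl:avoid}. Claims~\ref{cl:serve} and~\ref{cl:simple}(i) give a true $x$ of level $i$ with $C(f(x))<m_x/2$. There are infinitely many such $i$, which proves the first assertion.

Together with Claim~\ref{cl:simple}(ii), this gives $\Sp(Y)=S\neq\emptyset$, so $Y$ is not computable. Kjos-Hanssen, Merkle and Stephan~\cite{KMS} proved that a real computes a DNC function if and only if it computes a total $g$ with $C(g(n))\ge n$ for all~$n$. If $Y$ computed such a $g$, then $f(t)=g(m_t)$ would contradict the first assertion.
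\end{proof}

It remains to place $Y$ in the right class.

\begin{claim}\label{cl:G}
In mode $\cG$, the real $Y$ is almost surely 1-generic.
\end{claim}

\begin{proof}
Let $W$ be a c.e.\ set of binary strings in which every prefix of $Y$ has an extension. Take $e$ such that $\Psi_e^X(x)$ halts if and only if $X$ has a prefix in $W$. Take a large $i$ with $e_i=e$ and $k_i\notin S$. Then $Y\uh b_i$ has a move at every late stage, so $Y$ is served by a pause $x$ of level $i$. Thus $\Psi_e^Y(x)$ halts, and $Y$ has a prefix in $W$.
\end{proof}

\begin{claim}\label{cl:N}
In mode $\cN$, almost surely no 1-generic computes $Y$.
\end{claim}

\begin{proof}
There are countably many c.e.\ trees, so almost surely every c.e.\ tree $T$ with $Y\in\paths T$ satisfies $\nu(\paths T)>0$. Let $W$ be the c.e.\ set of words $\zeta$ with $\zeta_t\in F(t)$ for some $t\ge N$. By Claim~\ref{cl:avoid} it contains no prefix of $Y$.

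Let $T$ be a c.e.\ tree with $Y\in\paths T$, and take $j$ with $T_j=T$ and $q_j<\nu(\paths T)$. By Claim~\ref{cl:guards}, guard $j$ fires at a position $t\ge N$. As $q_j>0$, it chooses at least one child, and this child belongs to $T\cap W$. So $Y$ fails the condition of Lemma~\ref{lem:CD}.
\end{proof}

\begin{claim}\label{cl:B1}
In mode $\cB$, almost surely some 1-generic computes $Y$.
\end{claim}

\begin{proof}
We check the condition of Lemma~\ref{lem:CD}. Let $W$ be a c.e.\ set of words containing no prefix of $Y$. Take $e$ such that $\Psi_e^X(x)$ halts if and only if $X$ has a prefix in $W$. Take $i$ with $e_i=e$ and $k_i\notin S$, so large that Claim~\ref{cl:serve} applies and $b_i\ge N$. Let $T$ be the tree of words $\zeta$ which are comparable with $Y\uh b_i$ and satisfy
\[
\zeta_t\notin F_j(t)\qquad\text{for all $j\le i$ and all positions $t\ge b_i$ of $\zeta$.}
\]
This tree is computable by Claim~\ref{cl:guards}, has no leaves by~\eqref{eq:small}, and has $Y$ as a path by Claim~\ref{cl:avoid}.

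If $T$ met $W$, some path of $T$ would have a prefix in $W$. The long prefixes of this path would provide moves for $Y\uh b_i$ at all late stages. Then $Y$ would be served by a pause of level $i$, and so would have a prefix in $W$. Hence $T\cap W=\emptyset$.
\end{proof}

\begin{claim}\label{cl:B2}
In mode $\cB$, almost surely $Y$ is not of 1-generic degree.
\end{claim}

\begin{proof}
We first compare $Y^s$ with $Y\uh s$. If they differ, the run jumps at a pause $x<s$ which is completed at stage $s$ or later. This pause is open at the start of stage $s$, and its level is at least $r(s)=\min_{s'\ge s}i(s')$. Open pauses have distinct levels, so
\begin{equation}\label{eq:approx}
\Pr(Y^s\ne Y\uh s)\le\sum_{i\ge r(s)}\delta_i.
\end{equation}
By Claim~\ref{cl:finite}, this tends to $0$.

Fix a c.e.\ tree $T$, and consider $j$ with $T_j=T$ and $q_j<\nu(\paths T)$. Guard $j$ fires at positions $t_1<t_2<\cdots$. Let $Q_n$ be the set of words of length $t_n$ for which it chooses a child. The firing condition and~\eqref{eq:approx} give $\liminf_n\Pr(Y\uh t_n\in Q_n)\ge q_j$. Hence the event
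\[
R_j=\{Y\uh t_n\in Q_n\text{ for infinitely many }n\}
\]
has probability at least $q_j$. It is contained in the event $Y\in\paths T$, and $q_j$ can be taken arbitrarily close to $\nu(\paths T)$. Thus almost surely, for every c.e.\ tree $T$ with $Y\in\paths T$, some event $R_j$ with $T_j=T$ occurs.

For such $T$ and $j$, let $W$ be the set of children chosen by guard $j$ at positions at least $\max(N,a_j)$. It is a c.e.\ subset of $T$. By Claim~\ref{cl:avoid} it contains no prefix of $Y$. Since $R_j$ occurs, every prefix of $Y$ has an extension in $W$. So no tree satisfies the conclusion of Lemma~\ref{lem:onetree} for~$Y$.
\end{proof}

In each of the three modes we have shown that, almost surely, $Y\in\cA$ and $\Sp(Y)=S$. The law of $S$ gives positive mass to every singleton and is at least $\lambda/2$. Item 3 of Theorem~\ref{thm:param} follows by Fubini's theorem. This proves the theorem for $\cG$, $\cB$ and $\cN$.

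\subsection{Which random oracles suffice?}

\begin{proof}[Proof of Theorem~\ref{thm:2random}]
Use the schedule of mode $\cN$, fix $S=\{0\}$, and read the $U_t$ and $H_t$ from a 2-random real $Z$. Conditioning on $S=\{0\}$ multiplies probabilities by at most~$4$. The proof that $Y\in\cN$ used only three almost sure facts:
\begin{enumerate}
\item only finitely many of the events $E_i$ of Claim~\ref{cl:serve} occur;
\item $U_t\in F(t)$ for only finitely many $t$;
\item $Y$ is a path of no c.e.\ tree $T$ with $\nu(\paths T)=0$.
\end{enumerate}

The oracle $\emptyset'$ decides whether a pause is ever closed. It therefore computes the sequence $(b_i)$, and it computes $Y\uh n$ as a function of finitely many bits of $Z$. The set of words of length $b_i$ which are eligible at all late stages is $\Sigma^0_2$, uniformly in $i$. So the events in 1 and 2 are uniformly effectively open relative to $\emptyset'$, and their probabilities have a finite sum. They form a Solovay test relative to $\emptyset'$, which $Z$ passes. For a tree $T$ as in 3, the events $Y\uh n\in T$ are uniformly $\emptyset'$-computable clopen sets whose measures tend to $0$. A subsequence of them is a Martin-L\"of test relative to $\emptyset'$. Hence all three facts hold for $Z$, and $Y\in\cN$.

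Finally, the events `$H_{b_i}$ shows heads' also form a Solovay test relative to $\emptyset'$, so only finitely many of them occur. Turning these coins to tails changes finitely many bits of $Z$ and does not change $Y$. On the resulting oracle the functional of Claim~\ref{cl:law} outputs $Y$. Thus $Y\le_TZ$.
\end{proof}

\section{Further results}\label{sec:further}

We now prove Theorem~\ref{thm:param} for $\cD$. By Claim~\ref{cl:spec}, the moves used so far prevent the output from computing a DNC function. We replace them by bushy trees, a notion due to Kumabe (see~\cite{KM}). We use the technique of Bienvenu and Patey~\cite{BP}: the run takes a random path through a finite bushy tree, and later trees are so much bushier than earlier ones that their random paths avoid the sets previously found to be small.

Put $\gamma(x,t)=2(x+1)m_t$, so that $L_t=\gamma(t+1,t)$. The rule of mode $\cD$ is as follows.
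\begin{quote}
A move at stage $s$ for a word $\eta$ of length $x$ is the set of leaves of a finite tree above $\eta$, in which every node of length $t\in[x,s)$ has exactly $2^{\gamma(x,t)}$ children.
\end{quote}
As before, all leaves have length $s$ and give the same value to the computation. A jumping run selects a leaf by walking through this tree. At a node of length $t$, it takes the child numbered by the first $\gamma(x,t)$ bits of $U_t$. The rest of the construction is unchanged, and the guards play no role. Claims~\ref{cl:finite}--\ref{cl:simple} apply to this mode.

Condition on $S$, on all the coins, and on $U_0,\dots,U_{t-1}$. This determines $Y\uh t$, as well as the jump, if any, which writes block $t$. The conditional law of $Y_t$ is then
\begin{equation}\label{eq:uniform}
\text{uniform on a set of size }
\begin{cases}
2^{\gamma(x,t)}&\text{if block $t$ is written by a jump from $x$,}\\
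2^{\gamma(t+1,t)}&\text{otherwise.}
\end{cases}
\end{equation}

\begin{claim}
Almost surely, $Y$ computes a DNC function.
\end{claim}

\begin{proof}
View $Y_t$ as an integer. By~\eqref{eq:uniform}, it is equal to $\varphi_t(t)$ with probability at most $2^{-2m_t}$. So almost surely $t\mapsto Y_t$ is a finite modification of a DNC function.
\end{proof}

\begin{claim}\label{cl:bushy}
Almost surely, the following holds for all but finitely many $i$. If $\Psi_{e_i}^Y(b_i)$ converges to a string of length $m_{b_i}$, then $Y\uh b_i$ has a move at every sufficiently late stage.
\end{claim}

\begin{proof}
Write $b=b_i$ and $e=e_i$. For $w\in\{0,1\}^{m_b}$, let $K_w$ be the least set of words of length at least $b$ such that:
\begin{itemize}
\item it contains each such word $\zeta$ with $\Psi_e^\zeta(b)\halts=w$;
\item it contains each word of length $t\ge b$ with at least $2^{\gamma(b,t)}$ children in $K_w$.
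\end{itemize}
By induction on this definition, for every $\zeta\in K_w$ and every large $s$, there is a tree above $\zeta$ with exactly $2^{\gamma(b,t)}$ children at each node of length $t<s$, and whose leaves have length $s$ and give the value $w$. Put $K=\bigcup_wK_w$. Every word of length $b$ in $K$ thus has a move at all late stages.

A word of length $t\ge b$ outside $K$ has fewer than $2^{m_b+\gamma(b,t)}$ children in $K$. The pause $b$ is true and never completed, so a jump which writes block $t$ starts after $b$. By~\eqref{eq:uniform},
\[
\Pr\bigl(Y\uh t\notin K\text{ and }Y\uh(t+1)\in K\bigr)\le2^{m_b+\gamma(b,t)-\gamma(b+1,t)}=2^{m_b-2m_t}\le2^{-m_t}.
\]
The sum of these bounds over all $i$ and all $t\ge b_i$ is at most $\sum_t(t+1)2^{-m_t}$, which is finite. So almost surely, for all but finitely many $i$, if $Y$ has a prefix in $K$, then $Y\uh b\in K$. Under the hypothesis of the claim, $Y$ does have such a prefix.
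\end{proof}

Let $k\notin S$, and let $f=\Psi_e^Y$ be total with $f(t)\in\{0,1\}^{m_t}$ for all $t$. For every large $i$ with $(e_i,k_i)=(e,k)$, Claims~\ref{cl:bushy}, \ref{cl:serve} and~\ref{cl:simple}(i) give a true $x$ of level $i$ with $C(f(x))<m_x/2$. Hence $k\notin\Sp(Y)$. With Claim~\ref{cl:simple}(ii), we get $\Sp(Y)=S\neq\omega$ almost surely. In particular $Y$ computes no Martin-L\"of random real, so $Y\in\cD$. Fubini's theorem gives item 3 as before, and the proofs of Theorems~\ref{thm:param} and~\ref{thm:main} are complete.

\section{Conclusion}

Let $\mathbf g^{\downarrow}$ be the element given by the reals computable from a 1-generic. We have obtained the strict inequalities
\[
\mathbf c\;<\;\mathbf c\vee\mathbf g\;<\;\mathbf g^{\downarrow}\;<\;\neg\mathbf d\;<\;\neg\mathbf r,
\]
and each of the four successive differences has infinitely many atoms and a non-zero atomless part. So V'yugin's decomposition of the whole algebra already takes place inside each of them. The atoms that we construct in a given difference are also Turing incomparable: a real with spectrum $\{n\}$ computes no real with spectrum $\{n'\}$ when $n\ne n'$.

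Two questions about $\cB$ remain. The 1-generics which compute our members of $\cB$ come from Lemma~\ref{lem:CD}, and we have no probabilistic algorithm for them. Is the class of 1-generics which compute a member of $\cB$ negligible? A positive answer would be a probabilistic form of Haught's theorem. Also, the proof of Claim~\ref{cl:B2} takes a limit over infinitely many guards and does not directly give a test relative to~$\emptyset'$. We do not know whether every 2-random real computes a member of $\cB$.

\end{document}
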